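\documentclass[a4paper,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\mD}{\mathfrak{D}}
\newcommand{\mU}{\mathfrak{U}}
\newcommand{\mX}{\mathfrak{X}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\dA}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}

\title{Integral Diophantine approximation on toric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huang and Wilsch determined how well integral points approximate a general
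rational point of an invariant prime divisor on certain toric varieties. We
give a short proof of their theorem, replacing universal torsors by a
computation along a line in an affine chart. The argument needs none of their
restrictions on the effective cone, the ray, or the point. It therefore proves
their integral version of McKinnon's conjecture for all smooth projective split
toric varieties with irreducible invariant boundary.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In the archimedean topology, the integral points of an open variety can
accumulate at its boundary, but their heights have to grow as they close in on
a prescribed boundary point. How slow can this growth be? For the complement of
an invariant prime divisor in a toric variety, we show that the answer is an
exponent of a single monomial.

\subsection{Approximation constants}
Let $X$ be a projective variety over a number field $k$. Fix a place $v$, a
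$v$-adic distance $d_v$ on $X$, and a height $H_L$ attached to an ample line
bundle $L$. For $x\in X(k)$ and $W\subseteq X(k)$, the \emph{approximation
constant} $\alpha_v(x,W;L)$ is the infimum of those $\gamma>0$ for which
\[
  d_v(x,y)^\gamma H_L(y)
\]
stays bounded along some sequence of points $y\in W\setminus\{x\}$ tending to
$x$, with $\inf\emptyset=\infty$. It is unaffected if $d_v$ or $H_L$ is changed
by a bounded factor.

The case $W=X(k)$ goes back to McKinnon and Roth~\cite{McK,MR}, and
McKinnon~\cite[Conj.~2.7]{McK} conjectured that the constant is attained on a
rational curve as soon as one passes through $x$. Among smooth projective split
toric varieties, Huang~\cite{Huang} proved this at points of the open orbit
when the pseudoeffective cone is simplicial, and McKinnon and
Satriano~\cite{MS} derived it from Vojta's conjecture in dimension two.

\subsection{Integral points on toric varieties}
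Huang and Wilsch~\cite{HW} take $v$ to be archimedean, $x$ to lie on a boundary
divisor $D$, and $W$ to be the set of integral points of a model $\mU$ of
$X\setminus D$; the constant is then denoted by $\alpha_v(x,\mU;L)$. For weakly
log Fano pairs whose integral points are not thin and $x$ on a minimal stratum
of $D$, they conjecture that it is attained on a rational curve with at most
two points at infinity~\cite[Conj.~4.8]{HW}.

Their evidence in arbitrary dimension is toric. From now on, $X$ is a smooth
projective split toric variety of dimension $n$, and $\mX$ is the toric scheme
with the same fan over the ring of integers $\fo$ of $k$. A ray $\rho$ has a
primitive generator $n_\rho$ and defines a divisor $D_\rho\subset X$ with
closure $\mD_\rho\subset\mX$. We put $\mU_\rho=\mX\setminus\mD_\rho$. A set
$\cP$ of rays is a \emph{central primitive collection}~\cite{Batyrev} if it is
minimal among those not spanning a cone of the fan and
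$\sum_{\eta\in\cP}n_\eta=0$. Writing $L=\cO_X(\sum_\eta a_\eta D_\eta)$, set
\[
  \delta_\cP=\sum_{\eta\in\cP}a_\eta .
\]
This number depends only on $L$ and $\cP$, since the generators sum to zero. It
is the $L$-degree of the minimal rational curves associated with $\cP$.

\begin{theorem}[Huang--Wilsch {\cite[Thm.~6.1]{HW}}]\label{thm:HW}
Let $L$ be ample and $v$ be archimedean. Suppose that the pseudoeffective cone
of $X$ is simplicial and that the ray $\rho$ belongs to a central primitive
collection $\cP$. If $x\in D_\rho(k)$ lies on no other invariant prime divisor,
then
\[
  \alpha_v(x,\mU_\rho;L)=\delta_\cP .
\]
\end{theorem}

The proof in~\cite{HW}, the only one we know of, lifts rational points to
twisted universal torsors and expresses their heights in Cox coordinates. It
relies on results from~\cite{Huang} about fans with simplicial pseudoeffective
cone and distinguishes two cases according to the position of $\rho$. Its upper
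bound also needs a general parametrization of integral points on rational
curves~\cite[Prop.~2.4]{HW}, which is obtained by twisting another torsor.

We avoid all of these steps. In a toric chart around $x$, we let the coordinate
that defines $D_\rho$ vary and keep the others fixed. Along this line, the
equation of the boundary in \emph{every} chart is a constant multiple of the
parameter. For suitable parameters, all these equations thus evaluate to
reciprocals of integers, which cannot vanish modulo a prime. This produces the
integral points, and one monomial shows that they approximate $x$ optimally.
Apart from the standard descriptions of toric charts, sections, and distances,
we use only the product formula and Minkowski's convex body theorem. The same
argument works for every $X$, every ray $\rho$, and every $x\in D_\rho(k)$; see
Theorem~\ref{thm:main}.

Several ideas are taken from earlier work. In the setting of
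Theorem~\ref{thm:HW}, the closure of our line is the curve used in~\cite{HW}.
Making its parameter sufficiently divisible, and large at $v$ alone, follows
\cite[Props.~2.4 and~4.1]{HW}. The lower bound is Liouville's argument, and the
device of using one monomial at $v$ and another elsewhere appears in Cox
coordinates in~\cite[\S\,6]{HW}, which builds on~\cite[\S\,6]{Huang}. Orbits of
one-parameter subgroups, whose degrees are widths of polytopes, also underlie
Ito's bounds for toric Seshadri constants~\cite[\S\,3]{Ito}. What we add is the
direct test for integrality and the choice of the monomial by means of the
line, which makes the two bounds agree without any analysis of the fan.

\subsection{Structure of the article}
Section~\ref{se:line} constructs the integral points. In
Section~\ref{se:constants}, we compute the approximation constant and deduce
Theorem~\ref{thm:HW}. Section~\ref{se:examples} illustrates the scope of the
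result and is not needed for the proofs.

\subsection{Notation and conventions}
For a place $w$ of $k$ above a place $p$ of $\QQ$, we use the absolute value
$|\cdot|_w=|N_{k_w/\QQ_p}(\cdot)|_p$, so that $\prod_w|b|_w=1$ for
$b\in k^\times$. The localization of $\fo$ at a maximal ideal $\fp$ is
$\fo_\fp$. For $y\in k^n$ and $m\in\ZZ_{\ge0}^n$, we abbreviate
$y^m=y_1^{m_1}\cdots y_n^{m_n}$, where $0^0=1$. Constants implied by $\ll$,
$\gg$, and $\asymp$ may depend on $X$, $x$, $d_v$, and $H_L$.

\section{Toric schemes and integral points on a line}\label{se:line}

Let $\rho$ be any ray, and let $x\in D_\rho(k)$.

\subsection{Charts}
By construction, $\mX$ is glued from torus-invariant charts
$\mX_\sigma\cong\dA^n_\fo$, one for each maximal cone $\sigma$. The coordinates
on $\mX_\sigma$ are the characters dual to the primitive generators of
$\sigma$. The divisor $\mD_\rho$ meets $\mX_\sigma$ only if
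$\rho\subseteq\sigma$, and it is then cut out by the coordinate $f_\sigma$ dual
to $n_\rho$. On such a chart, the one-parameter subgroup $\lambda$ given by
$n_\rho$ fixes the other coordinates and satisfies
\begin{equation}\label{eq:weight}
  f_\sigma(\lambda(t)y)=t\,f_\sigma(y).
\end{equation}

Fix a chart $\mX_{\sigma_0}$ containing $x$, and order its coordinates
$y_1,\dots,y_n$ so that $y_1=f_{\sigma_0}$. Then $x=(0,x_2,\dots,x_n)$, and we
set
\[
  \ell(t)=(t,x_2,\dots,x_n)\qquad\text{and}\qquad z=\ell(1).
\]
Thus $\ell(0)=x$, $z\notin D_\rho$, and $\ell(t)=\lambda(t)z$ for $t\ne0$. Let
$C\subseteq X$ be the closure of this line; its normalization is the extension
$\ell\colon\PP^1\to C$.

\subsection{Integral points}
As $\mX$ is proper, each $y\in X(k)$ has a reduction modulo every maximal ideal
of $\fo$. The point $y$ belongs to $\mU_\rho(\fo)$ precisely if none of these
reductions lies on $\mD_\rho$.

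\begin{proposition}\label{prop:integral}
There is a nonzero $c\in\fo$ such that $\ell(1/b)\in\mU_\rho(\fo)$ for all
nonzero $b\in c\fo$.
\end{proposition}

\begin{proof}
Consider the finitely many maximal cones $\sigma\supseteq\rho$ whose chart
contains $z$. For each of them $f_\sigma(z)\in k^\times$, because
$z\notin D_\rho$. Let $c$ be a common denominator of the numbers
$1/f_\sigma(z)$.

Suppose that the reduction of $y=\ell(1/b)$ modulo some $\fp$ lies on
$\mD_\rho$, and take a chart $\mX_\sigma$ containing this reduction. Then
$\rho\subseteq\sigma$, $y\in\mX_\sigma(\fo_\fp)$, and
$f_\sigma(y)\in\fp\fo_\fp$. Being invariant, the chart also contains the
$k$-point $z=\lambda(b)y$. By~\eqref{eq:weight} and the choice of $c$,
\[
  1/f_\sigma(y)=b/f_\sigma(z)\in\fo ,
\]
a contradiction.
\end{proof}

\begin{remark}\label{rmk:log-rational}
The point $\ell(\infty)$ does not lie on $D_\rho$. Otherwise, a chart
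$\mX_\sigma$ around it would contain $z$ by invariance, and
$f_\sigma(\ell(t))=tf_\sigma(z)$ would be regular at $t=\infty$. Hence $t=0$ is
the only point of $\PP^1$ above $D_\rho$; that is, $C$ is \emph{log rational}
in the terminology of~\cite{HW}.
\end{remark}

\section{Integral approximation constants}\label{se:constants}

\subsection{Preliminaries}
We express the distance and the height in the chart fixed above.

\subsubsection*{Distances}
Near a rational point, $d_v$ is comparable to the distance in affine
coordinates~\cite[\S\,2]{MR}. So for $y$ in a $v$-adic neighborhood of $x$,
\begin{equation}\label{eq:distance}
  d_v(x,y)\asymp\max_{1\le i\le n}|y_i-x_i|_v,
  \qquad\text{where } x_1=0 .
\end{equation}

\subsubsection*{Heights}
The coordinates $y_1,\dots,y_n$ identify the character lattice with $\ZZ^n$, in
such a way that $\langle m,n_\rho\rangle=m_1$. We recall two facts about an
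ample line bundle $L=\cO_X(\sum_\eta a_\eta D_\eta)$
from~\cite[\S\,3.4]{Fulton}. First, it is generated by the characters in the
finite set
\[
  \Delta=\{m\in\ZZ^n\mid\langle m,n_\eta\rangle\ge-a_\eta
  \text{ for all rays }\eta\}.
\]
Second, for each maximal cone $\sigma$, there is an $m_\sigma\in\Delta$ with
$\langle m_\sigma,n_\eta\rangle=-a_\eta$ for all rays $\eta\subseteq\sigma$.

After adding the divisor of a character, we may assume that $a_\eta=0$ for all
$\eta\subseteq\sigma_0$. Then $0\in\Delta\subset\ZZ_{\ge0}^n$, and we may take
\begin{equation}\label{eq:height}
  H_L(y)=\prod_w\max_{m\in\Delta}|y^m|_w\qquad\text{for } y\in k^n,
\end{equation}
where $w$ runs over all places of $k$. On the line, these monomials become
$\ell(t)^m=t^{m_1}z^m$. One of them is the constant $1$, so the degree of
$\ell^*L$ is their largest degree in $t$:
\begin{equation}\label{eq:degree}
  \delta:=\deg_L(C)=\max\{m_1\mid m\in\Delta,\ z^m\ne0\}.
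\end{equation}
It is positive because $L$ is ample.

\subsection{Approximation of a boundary point}

\begin{theorem}\label{thm:main}
Let $X$ be a smooth projective split toric variety over $k$, let $L$ be ample,
and let $v$ be archimedean. For every ray $\rho$ and every $x\in D_\rho(k)$,
the curve $C$ of Section~\ref{se:line} satisfies
\[
  \alpha_v(x,\mU_\rho;L)=\alpha_v(x,\mU_\rho(\fo)\cap C(k);L)=\deg_L(C).
\]
\end{theorem}

By Remark~\ref{rmk:log-rational}, the conclusion of~\cite[Conj.~4.8]{HW} thus
holds for $(\mX,\mD_\rho)$ at every rational point of the boundary.

\begin{proof}
The first constant is at most the second, so it suffices to bound the first
from below and the second from above by $\delta$.

For the lower bound, pick $m\in\Delta$ with $m_1=\delta$ and $z^m\ne0$. The
factor $y_2^{m_2}\cdots y_n^{m_n}$ of $y^m$ does not vanish at $x$. Hence every
rational point $y\notin D_\rho$ close enough to $x$ satisfies
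\[
  0<|y^m|_v\ll|y_1|_v^\delta\ll d_v(x,y)^\delta .
\]
In~\eqref{eq:height}, keep only the monomial $1$ at $v$ and only $y^m$ at the
other places. The product formula gives
\[
  H_L(y)\ge\prod_{w\ne v}|y^m|_w=|y^m|_v^{-1}\gg d_v(x,y)^{-\delta}.
\]
Integral points lie off $D_\rho$, so $\alpha_v(x,\mU_\rho;L)\ge\delta$.

For the upper bound, choose $\theta\in\fo$ with $|\theta|_v>1$ and
$|\theta|_w\le1$ for all $w\ne v$. If $v$ is the only archimedean place, then
$\theta=2$ will do. If not, the conditions $|\theta|_w<1$ for archimedean
$w\ne v$ define a symmetric convex subset of $k\otimes_\QQ\RR$ of infinite
volume. It contains a nonzero $\theta\in\fo$ by Minkowski's theorem, and
$|\theta|_v>1$ by the product formula.

By Proposition~\ref{prop:integral}, the points $Q_j=\ell(c^{-1}\theta^{-j})$ of
$C$ are integral for all $j\ge0$. They tend to $x$, and
$d_v(x,Q_j)\asymp|\theta|_v^{-j}$ by~\eqref{eq:distance}. Multiplying all the
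monomials $Q_j^m=\theta^{-jm_1}Q_0^m$ by $\theta^{j\delta}$ leaves the height
unchanged, and the nonzero ones have $0\le m_1\le\delta$ by~\eqref{eq:degree}.
Therefore
\[
  H_L(Q_j)=\prod_w\max_{m\in\Delta}\bigl|\theta^{j(\delta-m_1)}Q_0^m\bigr|_w
  \le|\theta|_v^{j\delta}\,H_L(Q_0),
\]
and $d_v(x,Q_j)^\delta H_L(Q_j)$ is bounded.
\end{proof}

\subsection{Central primitive collections}

\begin{proof}[Proof of Theorem~\ref{thm:HW}]
By Theorem~\ref{thm:main}, we only have to check that $\delta=\delta_\cP$.
Since $x$ lies on no other invariant prime divisor, all coordinates of $z$ are
nonzero, and~\eqref{eq:degree} reads $\delta=\max_{m\in\Delta}m_1$. As
$a_\rho=0$, every $m\in\Delta$ satisfies
\[
  m_1=\langle m,n_\rho\rangle
  =-\sum_{\eta\in\cP\setminus\{\rho\}}\langle m,n_\eta\rangle
  \le\sum_{\eta\in\cP\setminus\{\rho\}}a_\eta=\delta_\cP .
\]
The rays in $\cP\setminus\{\rho\}$ span a cone of the fan, hence lie in a
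maximal cone $\sigma$, and equality holds for $m=m_\sigma$.
\end{proof}

\section{Examples}\label{se:examples}

\begin{example}
Let $X$ be the split del Pezzo surface of degree $6$, let $L=-K_X$, and let
$D_\rho$ be one of its six lines. The pseudoeffective cone has six extremal
rays in a space of dimension four, so Theorem~\ref{thm:HW} does not apply. In
each chart,
\[
  \Delta=\{(0,0),(1,0),(0,1),(1,1),(2,1),(1,2),(2,2)\}.
\]
By Theorem~\ref{thm:main} and~\eqref{eq:degree}, the constant
$\alpha_v(x,\mU_\rho;L)$ equals $1$ at the two torus-fixed points of $D_\rho$
and $2$ at all its other rational points.
\end{example}

\begin{example}
Where two boundary components meet, the coordinate lines lie in the boundary,
and the answer can change. Take $\mU=\dA^2_\ZZ\subset\PP^1_\ZZ\times\PP^1_\ZZ$,
$L=\cO(1,1)$, and $x=(\infty,\infty)$. A point $(b_1,b_2)\in\ZZ^2$ near $x$ has
height $|b_1b_2|$, and its distance to $x$ is comparable to
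$1/\min\{|b_1|,|b_2|\}$. Thus $\alpha_\infty(x,\mU;L)=2$, and this value is
attained on the diagonal, in agreement with~\cite[Conj.~4.8]{HW}. The minimal
rational curves have degree $1$, however, so the formula for several components
stated without proof in~\cite[Rem.~6.2\,(iv)]{HW} needs to be modified.
\end{example}

\end{document}
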